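\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf \large Braid statistics in one dimension: an exact solution for $N$ particles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
We study the $N$-body Calogero and Sutherland models for $-1/4<g<0$, with arbitrary scale-invariant two-body contact conditions on a multicomponent wave function. For irreducible conditions, the commuting integrals have a joint eigenfunction if and only if the conditions define a unitary representation of the braid group. For every such representation we construct a complete set of eigenfunctions and obtain the whole spectrum from a single quantization rule. The solutions include an $N$-parameter extension of Scarf's bands, and gases of Ising, Fibonacci and $SU(r)_k$ anyons, whose equation of state we find in closed form.

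\bigskip\noindent
{\bf Introduction}

\noindent
The inverse-square models of Calogero and Sutherland \cite{cs} are the standard examples of fractional exclusion statistics \cite{excl}. For $-1/4<g<0$ both short-distance solutions of the two-body problem vanish at contact, and particles may be allowed to pass through each other. Sree Ranjani, Panigrahi, Kapoor and Khare \cite{source} used this to realize exchange statistics for three particles. The angular motion is Scarf's band problem \cite{scarf}, and its Bloch phase $\Theta$ serves as the statistics parameter. They left open the case $N>3$, for which they anticipated a lack of exact solutions. The related quantizations of \cite{ftf} also rest on the separability of the three-body problem.

For general $N$, eigenfunctions with non-Abelian monodromy are known from two constructions. Conformal blocks of degenerate fields give families of them \cite{cardy,epss}. Dunkl \cite{dunkl}, whose work is closest to ours, obtained orthogonal wave functions on the ring from vector-valued Jack polynomials. There is one family for each Young diagram, in a range of couplings which shrinks to zero as the diagram grows. On the algebraic side, the unitary lowest weight modules of the associated Cherednik algebra are classified \cite{es}, characters have been computed \cite{suzuki}, and the inner product has been represented by a distribution \cite{sa}. Recently, parent Hamiltonians of Calogero--Sutherland type were proposed for Ising and Fibonacci trial states, with the excitation spectrum left open \cite{bfi}.

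We start instead from the self-adjoint Hamiltonian with general contact conditions, and prove the following for every $N$ and every $-1/4<g<0$.
\begin{enumerate}
\item A single joint eigenfunction of the commuting integrals forces irreducible contact conditions to obey the braid relations.
\item Whenever these relations hold, the model is completely solvable, both on a ring and in a harmonic trap. All levels and multiplicities are given by \eqref{ringspec} and \eqref{trapspec}.
\end{enumerate}
No Young diagram or conformal field theory is assumed. The solution therefore covers continuous Bloch parameters, as well as the couplings at which non-Abelian gases have a thermodynamic limit. For these gases we derive the equation of state \eqref{eos}. To our knowledge the necessity statement, the complete solution for an arbitrary unitary representation and this equation of state are new. Our main tool is the theory of Heckman and Opdam \cite{ho,opdam}, to whom the appearance of the Hecke algebra as monodromy is due.

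Section II defines the model. Section III derives the braid relations from particle exchange, and section IV gives the solution. Bands and anyon gases are treated in section V, and we conclude in section VI.

\bigskip\noindent
{\bf II The $N$-body problem with mixed contact conditions}

\noindent
Set $\hbar=2m=1$ and $g=\kappa(\kappa-1)$, with $0<\kappa<1/2$. The Hamiltonians on the line and on the ring are
\begin{equation}
H_\omega=-\nabla^2+\omega^2|x|^2+\sum_{j<k}\frac{2g}{(x_j-x_k)^2},\qquad
H_\circ=-\nabla^2+\sum_{j<k}\frac{g}{2\sin^2\frac{x_j-x_k}{2}}. \label{ham}
\end{equation}
They act on the regions $C=\{x_1>\dots>x_N\}$ and $A=\{x_1>\dots>x_N>x_1-2\pi\}$ respectively. The wave function takes values in a finite-dimensional Hilbert space $V$. This includes tunnelling between orderings, since a scalar function on the $N!$ orderings is a function on $C$ with $N!$ components.

Near the $i$-th wall we use $t=x_i-x_{i+1}$ and the remaining coordinates
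\[
\eta=(x_1,\dots,x_{i-1},\tfrac12(x_i+x_{i+1}),x_{i+2},\dots,x_N).
\]
Each Hamiltonian is $2(-\partial_t^2+g/t^2)$ plus an operator in $\eta$ which is regular and even in $t$. We choose orthogonal projectors $P_1,\dots,P_{N-1}$ on $V$ and impose
\begin{equation}
\psi=t^{\kappa}a+t^{1-\kappa}b,\qquad P_ia=0,\quad P_ib=b, \label{contact}
\end{equation}
with $a,b$ smooth and even in $t$. This is the general scale-invariant self-adjoint condition for the two-body operator: scaling separates the conditions on $a$ and $b$, and self-adjointness makes their ranges orthogonal complements. On the ring there is also the wall $x_N+2\pi=x_1$, with projector $P_0$, and a unitary twist $\Omega$:
\begin{equation}
\psi(x_N+2\pi,x_1,\dots,x_{N-1})=\Omega\psi(x),\qquad \Omega P_i\Omega^{-1}=P_{i+1}\quad(i \bmod N). \label{twist}
\end{equation}
Integrals over $A$ are taken over one period of this map.

The model of \cite{source} is of this type. Its angular operator is $-\partial_\phi^2+9g/\sin^23\phi$. The angular function obeys $K(\phi+\pi/3)=e^{i\Theta}K(\phi)$, and at each wall its $t^\kappa$ part is continued evenly and its $t^{1-\kappa}$ part oddly. On $0<\phi<\pi/3$ the pair $(K(\phi),K(-\phi))$ then satisfies \eqref{contact}, with $P_1$ and $P_2$ projecting on $(1,-1)$ and $(1,-e^{-2i\Theta})$. Hence
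\begin{equation}
{\rm tr}\,P_1P_2=\cos^2\Theta. \label{theta}
\end{equation}

\medskip\noindent
{\bf The self-adjoint operator}

Let $\Delta(x)=\prod_{j<k}(x_j-x_k)$. The usual Jastrow solution $\psi_0$, of energy $E_0$, is $\Delta^\kappa e^{-\omega|x|^2/2}$ in the trap ($\omega>0$) and $\prod_{j<k}\sin^\kappa\frac{x_j-x_k}{2}$ on the ring. Writing $\psi=\psi_0f$, we define $H-E_0$ by the closure of the non-negative form
\[
{\cal E}(f)=\int|\nabla f|^2\psi_0^2\,dx .
\]
The test functions are smooth up to the walls, have compact support, satisfy $P_if=0$ near the $i$-th wall, and vanish near the corners where two or more walls meet. On the ring they obey \eqref{twist}, and compactness refers to one period. The form is closable, because the weight is smooth and positive in the interior.

We need a criterion for a formal solution to be an eigenvector. Let $\psi=\psi_0f$ solve $H\psi=E\psi$ in the interior, with \eqref{contact} away from the corners and with \eqref{twist} on the ring. Suppose that $|f|$ is bounded by a polynomial.

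Near a wall $f=\tilde a+t^{1-2\kappa}\tilde b$, so $|\nabla f|^2\psi_0^2=O(t^{-2\kappa})$ is integrable. A test function $\varphi$ is orthogonal to $\tilde b$ there. Integration by parts therefore leaves no boundary term:
\begin{equation}
\int\langle\nabla\varphi,\nabla f\rangle\psi_0^2=(E-E_0)\int\langle\varphi,f\rangle\psi_0^2 . \label{weak}
\end{equation}
Let $\chi$ be a smooth real cutoff whose compact support avoids the corners. Smoothly removing the $\tilde b$ term for $t<\epsilon$ changes $\chi f$ by a function with ${\cal E}=O(\epsilon^{1-2\kappa})$. So $\chi f$ lies in the form domain, and \eqref{weak} extends to $\varphi=\chi^2f$. This gives
\[
{\cal E}(\chi f)=(E-E_0)\int\chi^2|\psi|^2+\int|\nabla\chi|^2|\psi|^2 .
\]
The corners have codimension at least two, and $\psi$ is bounded, with Gaussian decay in the trap. Logarithmic cutoffs thus give $\chi\to1$, $0\le\chi\le1$, with the last integral tending to zero. Since ${\cal E}(\chi f)$ stays bounded, $f$ lies in the form domain. By \eqref{weak}, {\it every such $\psi$ is an eigenvector of the self-adjoint Hamiltonian.}

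\bigskip\noindent
{\bf III Particle exchange and the braid relations}

\noindent
On the ring we use the complex variables $y=ix$ and $z_j=e^{y_j}$, and the tube ${\cal T}=\{{\rm Re}\,y_1>\dots>{\rm Re}\,y_N\}$. The collision hyperplanes are $y_j-y_k\in2\pi i\mathbb Z$ on the ring and $x_j=x_k$ on the line. Let $Q$ be the set of non-negative integer combinations of the vectors $\alpha_i=e_i-e_{i+1}$. We quote three facts from \cite{ho,opdam}.

(F1) The operator $L=-H_{\omega=0}$ is the member $I_2$ of a commuting family of permutation-invariant operators $I_n=\sum_j\partial_{x_j}^n+\cdots$, $1\le n\le N$, homogeneous of degree $-n$. Likewise $H_\circ$ is the member $D_2$ of a commuting permutation-invariant family $D_n=\sum_j\partial_{y_j}^n+\cdots$, with $D_1=\sum_j\partial_{y_j}$. The coefficients are rational in $x$ or $z$, with poles only at collisions. On ${\cal T}$, the omitted coefficients of $D_n$ are power series in the ratios $z_{j+1}/z_j$ without constant term.

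(F2) For either family and any eigenvalues, the joint eigenvalue equations have exactly $N!$ independent local scalar solutions. They continue along every complex path avoiding the hyperplanes, and their singularities on the hyperplanes are regular.

(F3) On ${\cal T}$, each joint eigenfunction of the $D_n$ is a finite sum of convergent series
\begin{equation}
\sum_{\gamma\in Q}z^{\nu-\gamma}p_\gamma(y), \label{series}
\end{equation}
where $z^\nu=e^{\nu\cdot y}$ and the $p_\gamma$ are polynomials of bounded degree.

Near a point on just one hyperplane $t=0$, (F2) expresses a solution as a finite sum of terms $t^\sigma(\ln t)^k$ times holomorphic functions. The indicial roots $\kappa$ and $1-\kappa$ of the second-order equation do not differ by an integer. The Frobenius recursion therefore gives $t^\kappa a+t^{1-\kappa}b$, where $a,b$ are holomorphic, even in $t$, and determined by their values at $t=0$.

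We may now exchange two neighbours by the continuation $t\to e^{i\pi}t$. If $s_i$ denotes their transposition, \eqref{contact} gives
\begin{equation}
\psi(s_ix)=T_i\psi(x),\qquad T_i=q(1-P_i)-q^{-1}P_i,\qquad q=e^{i\pi\kappa}. \label{exch}
\end{equation}
The matrices $T_i$ are unitary and satisfy
\begin{equation}
(T_i-q)(T_i+q^{-1})=0. \label{quad}
\end{equation}

Suppose that the $P_i$, together with $\Omega$ on the ring, act irreducibly. The general model is a direct sum of such models. Let $\psi\ne0$ be a joint eigenfunction of the $I_n$, or of the $D_n$, which obeys the boundary conditions. It need not be normalizable.

The span of the values of $\psi$ is unchanged by analytic continuation. By \eqref{exch} and \eqref{twist} it is invariant under the $T_i$ and $\Omega$, so it is all of $V$. The exchanges $i,i+1,i$ and $i+1,i,i+1$ give homotopic paths in complex configuration space. So do two exchanges of disjoint pairs, taken in either order. The corresponding products of matrices agree on all values of $\psi$, whence
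\begin{equation}
T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_iT_j=T_jT_i\quad(|i-j|>1). \label{braid}
\end{equation}
On the ring, conjugation by $\Omega$ supplies the relations involving $T_0$. Thus {\it for irreducible contact conditions, the commuting integrals have a non-zero joint eigenfunction only if \eqref{braid} holds.} The converse is proved in the next section.

The first relation in \eqref{braid} is equivalent to
\[
4\cos^2(\pi\kappa)\,(P_iP_{i+1}P_i-P_{i+1}P_iP_{i+1})=P_i-P_{i+1}.
\]
Together with \eqref{theta}, it selects from the interior of the three-body band the phases
\begin{equation}
\cos\Theta=\pm\frac1{2\cos\pi\kappa}. \label{magic}
\end{equation}
These are the only interior phases that can occur for three neighbours in an $N$-body model obeying \eqref{braid}.

\bigskip\noindent
{\bf IV Quantization of the momenta and the complete solution}

\noindent
From now on we assume \eqref{braid}, but not irreducibility. Define unitary matrices by
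\begin{equation}
X_N=\begin{cases}1&\text{in the trap},\\ (T_1\cdots T_{N-1})^{-1}\Omega&\text{on the ring},\end{cases}
\qquad X_i=T_iX_{i+1}T_i . \label{X}
\end{equation}
The standard relations of the affine braid group \cite{mac} then hold:
\begin{equation}
X_jX_k=X_kX_j,\qquad T_iX_{i+1}T_i=X_i,\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1). \label{aff}
\end{equation}
Equations \eqref{braid} and \eqref{aff} are also the homotopy relations among the exchanges and the shifts $y_j\to y_j+2\pi i$ within ${\cal T}$. With \eqref{quad} they define the affine Hecke algebra ${\cal H}$. It is spanned by the products $T_wX_1^{n_1}\cdots X_N^{n_N}$, where $w$ runs over the $N!$ permutations and $n\in\mathbb Z^N$ \cite{mac}. For $\mu\in\mathbb R^N$ put
\begin{equation}
V[\mu]=\{v\in V:\ X_jv=e^{2\pi i\mu_j}v\ \text{ for all }j\}. \label{weight}
\end{equation}

A holomorphic function $F$ on ${\cal T}$, with values in a finite-dimensional ${\cal H}$-module, will be called {\it admissible} if
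\begin{enumerate}
\item[(a)] it continues along all paths avoiding the hyperplanes, and the exchanges and shifts multiply it by $T_i$ and $X_j$;
\item[(b)] every branch is $O(|t|^\kappa)$ near a point on just one hyperplane $t=0$;
\item[(c)] it is a finite sum of series \eqref{series} with real exponents.
\end{enumerate}
Conditions (a) and (b) imply \eqref{contact}. Indeed, $t^{-\kappa}(1-P_i)F$ and $t^{\kappa-1}P_iF$ are single valued, even and $o(1/|t|)$, hence holomorphic at $t=0$. The {\it leading exponent} of $F$ is its lexicographically largest exponent.

\medskip\noindent
{\bf Construction of the eigenfunctions}

Fix real numbers $\mu_1>\dots>\mu_N$, and let ${\cal S}$ be the space of scalar solutions on ${\cal T}$ of
\begin{equation}
D_nf=\Big(\sum_j\mu_j^n\Big)f,\qquad 1\le n\le N. \label{system}
\end{equation}
Call an exponent $\nu$ of a solution maximal if no $\nu+\gamma$ with $0\ne\gamma\in Q$ occurs. By (F1), the corresponding term solves \eqref{system} with $D_n$ replaced by $\sum_j\partial_{y_j}^n$. As the $\mu_j$ are distinct, this term is a constant times $z^{w\mu}$ for a permutation $w$. All exponents therefore lie in the sets $w\mu-Q$.

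Let $U$ be the dual of ${\cal S}$, and define $G:{\cal T}\to U$ by $G(y)(f)=f(y)$. The values of $G$ span $U$. Exchanges and shifts preserve ${\cal S}$, so they act on $G$ by matrices. These obey \eqref{braid} and \eqref{aff} by homotopy, and \eqref{quad} by the Frobenius form. Thus $U$ is an ${\cal H}$-module of dimension $N!$, in general not unitary, and $G$ is admissible. Let $u\in U$ be the coefficient of $z^\mu$ in $G$, so that $X_ju=e^{2\pi i\mu_j}u$.

The key step is to show that ${\cal H}u=U$, with no genericity assumption on $\mu$. Suppose otherwise. The image $\bar G$ of $G$ in $U/{\cal H}u$ is then a non-zero admissible solution of \eqref{system} with no $z^\mu$ term. Its leading exponent $\nu$ is a permutation of $\mu$ other than $\mu$, so $\nu_i<\nu_{i+1}$ for some $i$.

For this $i$, form the coordinates $t,\eta$ from $y$. Let $h$ be the sum of those terms of $\bar G$ whose exponent with respect to $\eta$ is lexicographically largest. Let $\lambda$ be the exponent in $h$ with the largest entry $\lambda_i$. The first $i-1$ entries of $\lambda$ and $\nu$ agree, while $\lambda_i\le\nu_i$ and $\lambda_i+\lambda_{i+1}\ge\nu_i+\nu_{i+1}$. Hence
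\[
p=\lambda_{i+1}-\lambda_i\ \ge\ \nu_{i+1}-\nu_i\ >0 .
\]

Maximal exponents of $h$, among them $\lambda$, are maximal for $\bar G$ and so are permutations of $\mu$. The only candidates are $\lambda$ and $s_i\lambda$, and the second is excluded by the choice of $\lambda$. So $h$ has exponents $\lambda-n\alpha_i$ with $n=0,1,\dots$, and its first term is $z^\lambda u'$ with a constant $u'\ne0$.

The potential of any pair other than $(i,i+1)$ lowers the exponent with respect to $\eta$. Therefore $h$ solves the $D_2$ equation with only this pair interacting. The denominators $2n(n+p)$ of the resulting recursion do not vanish for $n\ge1$, and its unique solution is
\begin{equation}
h=z^\lambda(1-e^{-t})^\kappa\,{}_2F_1(\kappa,\kappa+p;1+p;e^{-t})\,u' . \label{h}
\end{equation}
By Gauss's connection formula, the coefficients of $t^\kappa$ and $t^{1-\kappa}$ in \eqref{h} are, up to a common non-zero factor,
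\[
\frac{\Gamma(1-2\kappa)}{\Gamma(1-\kappa)\Gamma(1-\kappa+p)}\,u'
\qquad\text{and}\qquad
\frac{\Gamma(2\kappa-1)}{\Gamma(\kappa)\Gamma(\kappa+p)}\,u' .
\]
Neither vanishes, since $p>0$.

On the other hand, $h$ inherits the exchange relation \eqref{exch}. To see this, note that shifts of $\eta$ by $2\pi i$ act through $X_iX_{i+1}$ and the $X_j$ with $j\ne i,i+1$. These commute with each other and with $T_i$. Write them as $e^{2\pi iY_k}$, using a fixed branch of the logarithm. Then $e^{-Y\cdot\eta}\bar G$ is periodic in $\eta$. When the ${\rm Re}\,\eta_k$ are well separated, its Fourier terms continue around $t=0$ and obey \eqref{exch}. So do their components in the joint generalized eigenspaces of the $Y_k$, and $h$ is $e^{Y\cdot\eta}$ times one such component.

Applying \eqref{exch} to \eqref{h} gives both $T_iu'=qu'$ and $T_iu'=-q^{-1}u'$. This is impossible, because $q+q^{-1}\ne0$. Hence ${\cal H}u=U$.

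Let ${\cal J}$ be the left ideal of ${\cal H}$ generated by the $X_j-e^{2\pi i\mu_j}$. The quotient ${\cal H}/{\cal J}$ has dimension at most $N!$ and maps onto $U$, so the two are isomorphic. For each $v\in V[\mu]$ there is consequently a unique module map $U\to V$ sending $u$ to $v$. Applying it to $G$, we obtain an admissible $V$-valued solution of \eqref{system},
\begin{equation}
\Psi_{\mu,v}=z^\mu v+\text{lexicographically lower terms}. \label{Psi}
\end{equation}
Its exponents lie in the sets $w\mu-Q$, and it is homogeneous in $z$ of degree $\sum_j\mu_j$.

\medskip\noindent
{\bf Multiple collisions and exclusion}

We now use the unitarity of $V$. Let $F\ne0$ be any admissible $V$-valued function, and put $f=F/\Delta(z)^\kappa$. Then $|f|^2$ is a single-valued symmetric function of $z$, plurisubharmonic away from collisions. By (b) it is locally bounded at simple collisions, and so extends across them as a plurisubharmonic function. The multiple collisions form an analytic set of complex codimension two, across which every plurisubharmonic function extends \cite{gr}. Therefore
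\begin{equation}
|F|/|\Delta(z)|^\kappa\quad\text{is locally bounded on }(\mathbb C\setminus\{0\})^N. \label{bound}
\end{equation}

The $X_j$ are diagonalizable, so the series of $F$ has no logarithms, and its coefficient of $z^\nu$ lies in $V[\nu]$. Write $f=\sum_\nu z^\nu f_\nu$. The mean $\Phi(\rho)$ of $|f|^2$ over the torus $|z_j|=e^{\rho_j}$ is symmetric in $\rho$, and convex by plurisubharmonicity. Hence $(\partial_i-\partial_{i+1})\Phi\ge0$ on $C$. Since distinct joint eigenspaces of the $X_j$ are orthogonal, this reads
\[
\sum_\nu(\nu_i-\nu_{i+1})\,|f_\nu|^2e^{2\nu\cdot\rho}\ge0 .
\]
Sending $\rho_1,\rho_2,\dots$ to infinity in turn isolates the leading term. The leading exponents of $F$ and $f$ differ by $\kappa(N-1,\dots,1,0)$, so that of $F$ satisfies
\begin{equation}
\nu_i-\nu_{i+1}\ge\kappa . \label{excl}
\end{equation}

We can therefore remove the leading term of $F$ by subtracting one of the functions \eqref{Psi}, and repeat. Throughout this process $\nu_1$ stays bounded above and $\sum_j\nu_j$ stays in a finite set. Only finitely many decreasing $\nu$ with $V[\nu]\ne0$ meet these conditions, so the process ends. Thus {\it the $\Psi_{\mu,v}$, with $v$ running over a basis of each $V[\mu]$, form a basis of the space $M$ of admissible $V$-valued functions.}

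Two further properties will give completeness. First, $M$ is closed under multiplication by symmetric Laurent polynomials in $z$. Second, take a basis of $V$ consisting of joint eigenvectors $v$ of the $X_j$, and for each choose a strictly decreasing $\mu$ with $v\in V[\mu]$ and $\mu_N\ge0$. The determinant of these $\Psi_{\mu,v}$ has a non-zero leading term. By analyticity, their values span $V$ almost everywhere on the real regions used below.

\medskip\noindent
{\bf The ring}

Continue $F\in M$ through the convex tube ${\rm Im}\,y\in A$, which avoids the hyperplanes, and put $\psi(x)=F(ix)$. To check the twist, start from a point of ${\cal T}$ in this tube and lower the real part of its first coordinate past all the others. Each crossing has $0<{\rm Im}\,t<2\pi$ and is an exchange \eqref{exch}. It follows that
\[
F(y_N+2\pi i,y_1,\dots,y_{N-1})=T_1\cdots T_{N-1}F(y_1,\dots,y_N+2\pi i)=\Omega F(y).
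\]
This is \eqref{twist}, and it carries \eqref{contact} over to the remaining wall. By \eqref{bound}, $|\psi|/\psi_0$ is bounded. The criterion of section II shows that each $\Psi_{\mu,v}(ix)$ is an eigenvector of $H_\circ=D_2$.

Suppose that $\varphi\in L^2$ is orthogonal to all of them. For $F\in M$, the function $\langle\varphi(x),F(ix)\rangle$ defines a symmetric integrable function on the $N$-torus. By the first property above its Fourier coefficients vanish, and by the second $\varphi=0$.

We have proved that {\it the $\Psi_{\mu,v}(ix)$ form a complete set of eigenfunctions of $H_\circ$. The levels are}
\begin{equation}
E=\sum_j\mu_j^2,\qquad \mu_1>\dots>\mu_N,\qquad\text{with }\dim V[\mu]\text{ states for each }\mu. \label{ringspec}
\end{equation}

\medskip\noindent
{\bf The harmonic trap}

Here $X_N=1$, so $\nu_N$ is always an integer. Let $M_+\subset M$ consist of the functions with no negative powers of $z_N$. Every exponent of $\Psi_{\mu,v}$ has last entry at least $\mu_N$. The subtraction argument therefore shows that the $\Psi_{\mu,v}$ with $\mu_N\ge0$ form a basis of $M_+$.

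A function $F\in M_+$ has trivial monodromy about the hyperplanes $z_j=0$. Its negative Laurent coefficients there vanish on an open set, and hence everywhere by continuation and exchange. So $F$ is holomorphic at $z_j=0$ away from collisions, and the extension argument gives \eqref{bound} on all of $\mathbb C^N$. By homogeneity, $|F|/|\Delta|^\kappa$ is bounded by a polynomial.

We now identify $z$ with the position $x\in C$. The operator $L$ is symmetric, preserves the form \eqref{contact}, and preserves series \eqref{series} which are regular at $z_N=0$. It therefore maps $M_+$ into itself. As it lowers the degree by two and all degrees are non-negative, the exponential in
\begin{equation}
\psi_{\mu,v}=e^{-\omega|x|^2/2}\,e^{-L/4\omega}\,\Psi_{\mu,v} \label{trapfn}
\end{equation}
is a finite sum. This transformation is familiar from the scalar model \cite{sogo}. With the Euler operator ${\cal N}=x\cdot\nabla$ we have $[{\cal N},L]=-2L$, and so
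\[
e^{\omega|x|^2/2}H_\omega e^{-\omega|x|^2/2}=\omega(2{\cal N}+N)-L
=e^{-L/4\omega}\,\omega(2{\cal N}+N)\,e^{L/4\omega}.
\]
By the criterion of section II, \eqref{trapfn} is an eigenvector.

These eigenvectors span $e^{-\omega|x|^2/2}M_+$. Let $\varphi\in L^2$ be orthogonal to them, and let $F\in M_+$. The symmetric extension of $\langle\varphi,F\rangle e^{-\omega|x|^2/2}$ to $\mathbb R^N$ has an entire Fourier transform. All its moments vanish, since $M_+$ is closed under multiplication by symmetric polynomials. It is therefore zero, and $\varphi=0$ as before.

Thus {\it the functions \eqref{trapfn} form a complete set of eigenfunctions of $H_\omega$. The levels are}
\begin{equation}
E=\omega\sum_j(2\mu_j+1),\quad \mu_1>\dots>\mu_N\ge0,\quad\text{with }\dim V[\mu]\text{ states for each }\mu. \label{trapspec}
\end{equation}

For $V=\mathbb C$ and $P_i=0$ one has $X_j=e^{2\pi i\kappa(N-j)}$, and \eqref{ringspec} and \eqref{trapspec} give the usual spacings $\mu_j-\mu_{j+1}\in\kappa+\{0,1,\dots\}$. In general the fractional parts of the momenta are the eigenphases of the braids $X_j$. This is an exact instance of the link between statistics and momentum spacings proposed in \cite{greiter}.

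It remains to prove the converse of section III at $\omega=0$. Take $F\ne0$ of lowest degree in $M_+$, so that $LF=0$. Each $I_nF$ is annihilated by $L$, and hence obeys (b) by the Frobenius recursion. By (F1) it also obeys (a) and (c) and is regular at $z_N=0$. It is then an element of $M_+$ of lower degree, so $I_nF=0$. Hence {\it \eqref{braid} is also sufficient for the existence of a joint eigenfunction.}

\medskip\noindent
{\bf Braiding by time evolution}

Although \eqref{exch} uses a complex path, the braid matrices govern the real motion. The rotation $x\to e^{i\pi}x$ represents the half twist $W=T_1(T_2T_1)\cdots(T_{N-1}\cdots T_1)$. For $F\in M_+$ of degree $d$ it gives $e^{i\pi d}F(x)=WF(\bar x)$, where $\bar x=(-x_N,\dots,-x_1)$. The degrees occurring in \eqref{trapfn} differ by even integers. From \eqref{trapspec} and completeness we conclude that, for every state $\psi$,
\begin{equation}
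\big(e^{-i\pi H_\omega/2\omega}\psi\big)(x)=(-i)^N\,W^{-1}\psi(\bar x). \label{half}
\end{equation}
In half a period of the trap each pair of particles meets once, and the internal state is transformed by exactly the corresponding braid.

\bigskip\noindent
{\bf V Energy bands and non-Abelian anyon gases}

\noindent
Explicit solutions of \eqref{braid} are given by the orthogonal form of Hecke algebra representations \cite{wenzl,ram}. An orthonormal basis is labelled by a set of vectors $\theta\in(\mathbb R/\mathbb Z)^N$, with $X_j|\theta\rangle=e^{2\pi i\theta_j}|\theta\rangle$ and
\begin{equation}
T_i|\theta\rangle=e^{i\pi\delta}\frac{\sin\pi\kappa}{\sin\pi\delta}\,|\theta\rangle+\sqrt{1-\frac{\sin^2\pi\kappa}{\sin^2\pi\delta}}\;|s_i\theta\rangle,\qquad\delta=\theta_i-\theta_{i+1}. \label{young}
\end{equation}
We use two sets of labels for which this is known to define a representation. Unitarity is evident from \eqref{young} in both cases.

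\medskip\noindent
{\bf Bands for $N$ particles}

Let $N\kappa<1$. Choose $\theta_1,\dots,\theta_N$ at mutual distances greater than $\kappa$ on $\mathbb R/\mathbb Z$, and take all their permutations as labels. With $\Omega=T_1\cdots T_{N-1}X_N$, equation \eqref{ringspec} becomes
\begin{equation}
E=\sum_j(n_j+\theta_j)^2,\qquad n\in\mathbb Z^N, \label{bands}
\end{equation}
with one state for each $n$. These are bands with $N$ continuous Bloch parameters. The coupling enters only through the range allowed to the parameters.

For $N=2$ we have $P_0=X_2^{-1}P_1X_2$, and \eqref{young} gives ${\rm tr}\,P_0P_1=\cos^2\pi\delta/\cos^2\pi\kappa$. With $x_1-x_2=6\phi$, the relative motion is the angular problem of \cite{source}, with eigenvalue $m^2=9(\mu_1-\mu_2)^2$. Identifying the trace with $\cos^2\Theta$, as in \eqref{theta}, we find
\[
\cos^2(\pi m/3)=\cos^2\pi\kappa\,\cos^2\Theta .
\]
This is Scarf's dispersion relation. The band used in \cite{source} is thus the first member of the family \eqref{bands}.

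\medskip\noindent
{\bf Ising, Fibonacci and $SU(r)_k$ gases}

Wenzl's theorem \cite{wenzl} states, in our range of $\kappa$, that an infinite sequence of non-commuting orthogonal projectors obeying \eqref{braid} exists precisely when $\kappa=1/\ell$ with $\ell=4,5,\dots$. His representations can be described as follows.

Fix $1\le r\le\ell-1$, and place $r$ beads on the sites $0,-1,\dots,1-r$ of the circle $\mathbb Z/\ell\mathbb Z$. A hop moves a bead from a site $c$ to the site $c+1$, which must be empty. Each possible sequence of $N$ hops, from sites $c_1,\dots,c_N$ in that order, gives one label $\theta=(c_N,\dots,c_1)/\ell$. Since $c_1=0$, we have $X_N=1$. Up to an overall phase, \eqref{young} gives the braid matrices of $SU(r)_{\ell-r}$ anyons in the fundamental representation, with all total charges included. For $r=2$ these are Ising anyons at $g=-3/16$ and Fibonacci anyons at $g=-4/25$.

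By \eqref{trapspec}, there is one eigenstate for each set of integers $0\le n_1<\dots<n_N$ whose residues modulo $\ell$ form a possible sequence of hops. Its energy is $\omega\sum_j(2n_j/\ell+1)$. We sum over these states with a transfer matrix, as is done for quasiparticles of conformal field theory in \cite{schoutens}. Closely related cylindric combinatorics appears in \cite{suzuki,post}.

Let $J$ be the hop from site $0$, acting on bead configurations and giving zero when the hop is impossible. Let $R$ rotate the circle forward by one site, and put $B(\xi)=R^{-1}(1+\xi J)$. The hop from site $n$ is $R^nJR^{-n}$. At fugacity $\zeta>0$ and inverse temperature $\beta$, the grand partition function is therefore
\begin{equation}
\Xi=\lim_{n\to\infty}\langle{\rm all}|B(\xi_n)\cdots B(\xi_0)|{\rm in}\rangle,\qquad \xi_n=\zeta e^{-\beta\omega(2n/\ell+1)} . \label{Xi}
\end{equation}
Here $|{\rm in}\rangle$ is the initial configuration and $\langle{\rm all}|$ sums over the final ones.

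The matrix $B(\xi)$ is the $r$-th exterior power of the one-bead map
\[
|c\rangle\mapsto|c-1\rangle\quad(1\le c<\ell),\qquad |0\rangle\mapsto\xi|0\rangle+(-1)^{r-1}|\ell-1\rangle ,
\]
where the sign compensates for reordering. Its spectral radius is thus $\Lambda(\xi)=|\Lambda_1\cdots\Lambda_r|$, where the $\Lambda_k$ are the $r$ roots of largest modulus of
\begin{equation}
s^\ell-\xi s^{\ell-1}=(-1)^{r-1}. \label{roots}
\end{equation}

The thermodynamic limit is $\beta\omega\to0$ at fixed $\zeta$. The column sums of $B(\xi)$ are $1$ or $1+\xi$. Hence $0\le\ln\Lambda(\xi)\le\xi$, and the factors in \eqref{Xi} with $\xi_n<\epsilon$ change $\ln\Xi$ by $O(\epsilon/\beta\omega)$.

For $\xi>0$, $B(\xi)$ is non-negative and irreducible, since hops and rotations connect all configurations. Its left Perron--Frobenius vector is therefore positive and smooth on $[\epsilon,\zeta]$. The vectors at $\xi_n$ and $\xi_{n+1}$ differ entrywise by factors $\exp O(\xi_n-\xi_{n+1})$, whose product is bounded above and below independently of $\beta\omega$. The factors with $\xi_n\ge\epsilon$ consequently contribute $\sum_n\ln\Lambda(\xi_n)+O(1)$ to $\ln\Xi$. This is a Riemann sum in $\ln\xi$, with step $2\beta\omega/\ell$. Letting $\beta\omega\to0$ and then $\epsilon\to0$, we obtain {\it the equation of state at every fugacity,}
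\begin{equation}
\lim_{\beta\omega\to0}2\beta\omega\ln\Xi=\ell\int_0^\zeta\ln\Lambda(\xi)\,\frac{d\xi}{\xi}. \label{eos}
\end{equation}

The expansion of \eqref{eos} in $\zeta$ can also be found. Let $\Upsilon(\xi)$ solve $\Upsilon=1+\xi\Upsilon^{1-1/\ell}$ with $\Upsilon(0)=1$. Lagrange inversion gives
\[
\ln\Upsilon(\xi)=\sum_{n\ge1}\frac{\xi^n}{n}\prod_{j=1}^{n-1}\Big(1-\frac{n}{\ell j}\Big).
\]
For small $\xi$ the roots of \eqref{roots} are $\varepsilon\,\Upsilon(\xi/\varepsilon)^{1/\ell}$, where $\varepsilon^\ell=(-1)^{r-1}$. Their moduli are $1+\xi\,{\rm Re}\,\varepsilon/\ell+O(\xi^2)$, so the $r$ largest have $\varepsilon=q^{r-1},q^{r-3},\dots,q^{1-r}$. Summing over these, we find for small $\zeta$
\begin{equation}
\lim_{\beta\omega\to0}2\beta\omega\ln\Xi=\sum_{n\ge1}\frac{\zeta^n}{n^2}\,\frac{\sin(\pi rn/\ell)}{\sin(\pi n/\ell)}\prod_{j=1}^{n-1}\Big(1-\frac{n}{\ell j}\Big), \label{cluster}
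\end{equation}
where the terms with $n$ divisible by $\ell$ are zero.

For $r=1$ this is the known series for exclusion statistics with parameter $1/\ell$ \cite{excl}. In the non-Abelian gases each cluster coefficient is multiplied by a ratio of sines. The first coefficient is the quantum dimension, which is $\sqrt2$ for Ising anyons and $(1+\sqrt5)/2$ for Fibonacci anyons.

\bigskip\noindent
{\bf VI Conclusion}

The three-body statistics of \cite{source} has an exactly solvable extension to any number of particles. Among scale-invariant contact conditions, those compatible with the Calogero--Sutherland integrals are exactly the ones which obey the braid relations. For all of them we have found a complete set of eigenfunctions, with the spectra \eqref{ringspec} and \eqref{trapspec}. The phase considered in \cite{source} was not associated with braids. In the solvable $N$-body models braids are unavoidable, and \eqref{half} shows that the motion in one dimension carries them out.

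We have not determined the spectrum for $N>3$ when \eqref{braid} fails. The obstruction of section III concerns the Calogero--Sutherland integrals, and does not rule out other methods. The three-body problem, for instance, is separable even away from the phases \eqref{magic}. The correlation functions of the non-Abelian gases also remain to be computed.

\end{document}
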